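\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\F}{\mathbb F}

\title{Longest cycles in the permutation digraphs $P(n,n-2)$\\ and a converse to Rankin's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Isaak showed that the permutation digraph $P(n,n-2)$ is not Hamiltonian for
$n\geq4$, and Guo, Duan and Xue showed that it has a Hamiltonian path. We
strengthen the latter result in two ways. First, a longest directed cycle of
$P(n,n-2)$ has exactly $n!/2-2\lfloor(n-1)/2\rfloor$ vertices. Second, every
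connected vertex-transitive digraph of outdegree two whose alternating cycles
have length six has a Hamiltonian path, and it has a Hamiltonian cycle unless
Rankin's parity obstruction applies. This class contains $P(n,n-2)$ and every
connected Cayley digraph on two generators $a,b$ with $ab^{-1}$ of order three.
\bigskip

\noindent{\bf Key words:} $k$-permutation; Cayley digraph; Hamiltonian path;
Circumference; Hypertree; Matroid parity
\end{abstract}

\section{Introduction}

Let $1\leq k<n$. The vertices of the permutation digraph $P(n,k)$ are the words
of $k$ distinct letters from $[n]=\{1,\ldots,n\}$, and each word
$a_1\cdots a_{k+1}$ of distinct letters gives an arc
$a_1\cdots a_k\to a_2\cdots a_{k+1}$. Its Hamiltonian cycles are a restricted
kind of universal cycle for $k$-permutations \cite{Chung1992,Jackson1993}.

Starling, Klerlein, Kier and Carr \cite{Starling2003} asked when $P(n,k)$ is
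Hamiltonian. Isaak \cite{Isaak2006} showed that it is for $k\leq n-3$, and that
it is not for $k=n-2$ and $n\geq4$. Guo, Duan and Xue \cite{Guo2026} recently
answered a question of Isaak by constructing a Hamiltonian path in $P(n,n-2)$.
For odd $n$ their construction also gives a cycle that omits only $n$ vertices.
Our first result determines the circumference for every $n$.

\begin{theorem}\label{thm:circ}
For every $n\geq4$, a longest directed cycle of $P(n,n-2)$ has
\[
 \frac{n!}{2}-(n-2)\ \text{ vertices if $n$ is even},\qquad
 \frac{n!}{2}-(n-1)\ \text{ vertices if $n$ is odd}.
\]
\end{theorem}

Isaak's negative result comes from a theorem of Rankin
\cite{Rankin1948,Swan1999}: if a finite group $G$ is generated by $a$ and $b$,
the order of $ab^{-1}$ is odd, and $|G:\langle a\rangle|$ is even, then the
Cayley digraph $\Cay(G,\{a,b\})$ is not Hamiltonian. The digraph $P(n,n-2)$ is a
Cayley digraph of $A_n$ in which $ab^{-1}$ has order three. Equivalently, its
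\emph{alternating cycles}, whose arcs point alternately forwards and backwards,
have length six. Our second result shows that this property and
vertex-transitivity already force a Hamiltonian path. A \emph{cycle cover} is a
family of directed cycles that partitions the vertex set.

\begin{theorem}\label{thm:main}
Let $D$ be a finite connected vertex-transitive digraph of outdegree two whose
alternating cycles have length six. Then $D$ has a cycle cover with at most two
cycles, and hence a directed Hamiltonian path. Moreover, $D$ has a directed
Hamiltonian cycle if and only if some, equivalently every, cycle cover of $D$
has an odd number of cycles.
\end{theorem}

\begin{corollary}\label{cor:cayley}
Let $G$ be a finite group generated by $a$ and $b$, where $ab^{-1}$ has order
three. Then $\Cay(G,\{a,b\})$ has a directed Hamiltonian path. It has a directed
Hamiltonian cycle if and only if $|G:\langle a\rangle|$ is odd.
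\end{corollary}

Besides \cite{Guo2026}, the closest earlier work is that of Glover and
Maru\v{s}i\v{c} \cite{Glover2007} on cubic Cayley graphs with $a^2=(ab)^3=1$.
Their cycles can be read as directed cycles, so the case $a^2=1$ of
Corollary~\ref{cor:cayley} is theirs. When the index is even they also find a
cycle omitting just two vertices; we prove an analogue of this refinement only
for $P(n,n-2)$. Other sufficient conditions restrict the group. For example,
Morris found Hamiltonian paths when $G$ is nilpotent \cite{Morris2012} and when
$|[G,G]|\leq3$ \cite{Morris2013}. Examples attributed to Milnor show that the
path statement in Corollary~\ref{cor:cayley} fails if three is replaced by any
order $k\geq5$ (Proposition~\ref{prop:sharp}). We have not been able to decide
the case $k=4$.

As in \cite{Guo2026,Holroyd2017,Horovitz2014}, we join cycles three at a time
along a hyperforest of a $3$-uniform hypergraph. In those papers the hyperforest
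is built by an explicit recursion. For Theorem~\ref{thm:main} we use instead the
following general result. It is an analogue of the classical fact that a
connected vertex-transitive graph has a matching missing at most one vertex
\cite{LovaszPlummer}.

\begin{theorem}\label{thm:hyper}
Every finite connected vertex-transitive $3$-uniform hypergraph has a spanning
loose hyperforest with at most two components. In particular, it has a spanning
loose hypertree if its order is odd.
\end{theorem}

The proof starts from Lov\'asz's min--max theorem for hyperforests. An optimal
certificate in that theorem need not be symmetric, so we compare it with the
kernel of a generic skew-symmetric matrix, which does respect the automorphisms.
For Theorem~\ref{thm:circ} we pass to a larger digraph, in which the vertices
omitted by a cycle again form cycles. We fix a shortest one allowed by parity
and join everything else into a single cycle.

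Section~2 describes cycle covers and switches. Section~3 proves
Theorem~\ref{thm:hyper} and a hypertree lemma for words. Section~4 proves
Theorems~\ref{thm:main} and~\ref{thm:circ} and discusses other orders of
$ab^{-1}$.

\section{Preliminaries}

Digraphs are finite and have no parallel arcs, but may have loops. Products of
permutations are read from right to left, and $z(\pi)$ is the number of cycles
of a permutation $\pi$. The digraph $\Cay(G,S)$ has the arcs $g\to gs$ for
$g\in G$ and $s\in S$.

Let $D$ be a digraph in which every indegree and outdegree is two. Form a
bipartite graph with vertices $v^+,v^-$ for $v\in V(D)$ and an edge $u^+v^-$ for
every arc $u\to v$. This graph is $2$-regular, and its components are the
\emph{alternating cycles} of $D$. Throughout this section they all have length
six, and we call them \emph{hexagons}.

A hexagon $Q$ has a set $Q^+$ of three tails and a set $Q^-$ of three heads. The
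sets $Q^+$ partition $V(D)$, and so do the sets $Q^-$. A tail $v\in Q^+$ sends
arcs to two vertices of $Q^-$; let $\gamma(v)$ be the third. Then $\gamma$ is a
permutation of $V(D)$ that commutes with every automorphism of $D$.

Call a permutation $\pi$ of $V(D)$ \emph{admissible} if $\pi(Q^+)=Q^-$ for every
hexagon $Q$. In that case $\gamma^{-1}\pi$ permutes each set $Q^+$, and we call
$Q$ \emph{odd} for $\pi$ if it induces a transposition there. The pair
$v\to\pi(v)$ is an arc of $D$ exactly when $\pi(v)\neq\gamma(v)$. Hence the
cycle covers of $D$ are the admissible permutations for which $\gamma^{-1}\pi$
induces a $3$-cycle on every $Q^+$.

The next two lemmas are forms of standard facts; see
\cite{Rankin1948,Swan1999,Ramanath1985,Ramanath2026}.

\begin{lemma}\label{lem:parity}
If $\pi$ is admissible, then $z(\pi)-z(\gamma)$ is congruent modulo $2$ to the
number of hexagons that are odd for $\pi$. In particular, the number of cycles
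in any cycle cover has the parity of $z(\gamma)$.
\end{lemma}

\begin{proof}
The sign of $\gamma^{-1}\pi$ is $(-1)^{z(\pi)-z(\gamma)}$. It is also the
product of the signs of the permutations induced on the sets $Q^+$.
\end{proof}

A \emph{switch} at $Q$ replaces $\pi$ by $\pi\rho$, where $\rho$ is one of the
two $3$-cycles on $Q^+$. Thus the cycle covers are obtained from $\gamma$ by
switching exactly once at every hexagon.

\begin{lemma}\label{lem:switch}
Suppose that $Q^+$ meets exactly $j$ cycles of $\pi$. A switch at $Q$ leaves all
other cycles unchanged.
\begin{enumerate}
\item[(i)] If $j=3$, either switch unites the three cycles into one.
\item[(ii)] If $j=2$, either switch replaces the two cycles by two cycles.
\item[(iii)] If $j=1$, one of the switches replaces the cycle by a single cycle
on the same vertices.
\end{enumerate}
In particular, one can always switch at $Q$ without increasing $z(\pi)$.
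\end{lemma}

\begin{proof}
Let $\bar\pi$ be the first-return permutation of $\pi$ on $Q^+$, which has $j$
cycles. The first-return permutation of $\pi\rho$ is $\bar\pi\rho$. If $j=3$,
then $\bar\pi$ is the identity and $\bar\pi\rho$ is a $3$-cycle. If $j=2$, then
$\bar\pi$ and $\bar\pi\rho$ are transpositions. If $j=1$, take $\rho=\bar\pi$.
\end{proof}

A $3$-uniform hypergraph is a \emph{loose hyperforest} if its vertex--hyperedge
incidence graph is acyclic, and a \emph{loose hypertree} if that graph is a
tree. A loose hyperforest with $N$ vertices and $k$ hyperedges has $N-2k$
components, counting isolated vertices.

\begin{lemma}\label{lem:forest}
Let $F$ be a loose hyperforest whose vertices are cycles of $\pi$. Suppose that
each hyperedge consists of the three cycles meeting $Q^+$, for some hexagon $Q$.
Switching at these hexagons unites the cycles in each component of $F$ into one.
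\end{lemma}

\begin{proof}
Take the hyperedges in any order. Each meets three different components of the
hyperforest formed by its predecessors, so Lemma~\ref{lem:switch}(i) applies.
\end{proof}

\section{Cycle covers and hypergraphs}

Let $H=(V,E)$ be a $3$-uniform hypergraph with $N$ vertices. Let $\nu$ be the
largest number of hyperedges in a loose hyperforest of $H$, and put $c=N-2\nu$.
Then $c\geq1$ is the least number of components of a spanning loose hyperforest.
We use the following case of Lov\'asz's matroid matching theorem
\cite{Lovasz1980}; see also \cite[Chapter~11]{LovaszPlummer} and
\cite{Szigeti1998,Szigeti2003}.

\begin{theorem}[Lov\'asz]\label{thm:lovasz}
There are a partition $\mathcal P$ of $V$ into $p$ classes and a partition of
$E$ into nonempty sets $E_1,\ldots,E_k$ such that
\begin{equation}\label{eq:lovasz}
 \nu=N-p+\sum_{i=1}^k\Big\lfloor\frac{u_i-1}{2}\Big\rfloor ,
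\end{equation}
where $u_i$ is the number of classes of $\mathcal P$ that meet the union $V_i$
of the hyperedges in $E_i$.
\end{theorem}

Fix such partitions. Let $\F=\mathbb Q(t_e:e\in E)$, where the $t_e$ are
independent indeterminates. Order each hyperedge $e$ as $(x,y,z)$, and define
alternating bilinear forms on $\F^V$ by
\[
 \omega_e(f,g)=\det\begin{pmatrix}1&1&1\\ f(x)&f(y)&f(z)\\ g(x)&g(y)&g(z)\end{pmatrix},
 \qquad \Omega=\sum_{e\in E}t_e\,\omega_e .
\]
This is Lov\'asz's generic form for matroid parity \cite{Lovasz1979}; its matrix
also occurs in the Pfaffian matrix-tree theorem \cite{Masbaum2002}. Let
$Z=\{f:\Omega(f,\cdot)=0\}$ be its radical. Note that $Z$ contains the constant
functions.

For $v\in V$, let $\delta_v$ be the indicator function of $v$, and let
$\varphi(v)\in Z^*$ be evaluation at $v$. For $S\subseteq V$ put
\[
 \rk(S)=\dim\operatorname{span}\varphi(S)=\dim\{f|_S:f\in Z\}.
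\]
Write $u\sim v$ if $f(u)=f(v)$ for all $f\in Z$. Since $Z$ contains the
constants, $u\sim v$ is equivalent to $\rk(\{u,v\})=1$.

Let $\theta$ be an automorphism of $H$. Permuting the rows and columns of the
matrix of $\Omega$ by $\theta$ has the same effect as applying to its entries a
field automorphism that permutes the $t_e$ and changes some of their signs. Hence
\begin{equation}\label{eq:invariant}
 \rk(\theta S)=\rk(S)\qquad(S\subseteq V),
\end{equation}
and in particular $\theta$ preserves the relation $\sim$.

\begin{lemma}\label{lem:radical}
We have $\dim Z=c$. Every $f\in Z$ is constant on each class of $\mathcal P$.
Moreover, $\rk(V_i)=1$ if $u_i$ is odd, and $\rk(V_i)\leq2$ if $u_i$ is even.
\end{lemma}

\begin{proof}
Let $F$ be a loose hyperforest with $\nu$ hyperedges, and let $f$ be in the
radical of $\sum_{e\in F}\omega_e$. If $F$ has a hyperedge, it has one, say
$e=\{x,y,z\}$, such that $y$ and $z$ lie in no other. Pairing $f$ with
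$\delta_y$ and $\delta_z$ shows that $f$ is constant on $e$. Then
$\omega_e(f,\cdot)=0$, so we may delete $e$ and repeat. Thus $f$ is constant on
each of the $c$ components of $F$. Specializing the $t_e$ cannot increase the
rank of $\Omega$, and so $\dim Z\leq c$.

Let $U$ be the $p$-dimensional space of functions constant on the classes of
$\mathcal P$. Let $\Omega_i$ be the restriction of $\sum_{e\in E_i}t_e\omega_e$
to $U$, and let $R_i\subseteq U$ be its radical. The form $\Omega_i$ factors
through the $u_i$-dimensional space $\{f|_{V_i}:f\in U\}$. It has the constants
in its radical, and its rank is even. Its rank is therefore at most $2m_i$,
where $m_i=\lfloor(u_i-1)/2\rfloor$.

Put $R=\bigcap_iR_i$. For $f\in R$ the functional $\Omega(f,\cdot)$ vanishes on
$U$, so it lies in a fixed space of dimension $N-p$. By \eqref{eq:lovasz},
\[
 \dim(Z\cap R)\geq\dim R-(N-p)\geq p-2\sum_im_i-(N-p)=N-2\nu=c .
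\]
As $\dim Z\leq c$, equality holds throughout. Hence $\dim Z=c$, we have
$Z\subseteq R\subseteq U$, and every $\Omega_i$ has rank exactly $2m_i$. The
restrictions to $V_i$ of the functions in $R_i$ then form a space of dimension
$u_i-2m_i$, which is $1$ for odd $u_i$ and $2$ for even $u_i$.
\end{proof}

\begin{lemma}\label{lem:separate}
If $H$ is connected and vertex-transitive and $c\geq2$, then the three vertices
of every hyperedge are pairwise inequivalent under $\sim$.
\end{lemma}

\begin{proof}
By \eqref{eq:invariant}, the equivalence classes have a common size $s$. Let
$U_0$ be the space of functions constant on these classes. It contains $Z$ and
has dimension $N/s$. Let $W$ be the span of the functionals $\omega_e(f,\cdot)$
with $e\in E$ and $f\in Z$.

For $f\in Z$, differentiate the identities $\Omega(f,\delta_v)=0$ with respect
to $t_e$. This gives
\[
 \omega_e(f,\cdot)=-\Omega\Big(\frac{\partial f}{\partial t_e},\,\cdot\Big).
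\]
Since $f\in U_0$, also $\partial f/\partial t_e\in U_0$. So $W$ lies in the
image of $U_0$ under the map $g\mapsto\Omega(g,\cdot)$, whose kernel is $Z$.
Therefore
\begin{equation}\label{eq:W}
 \dim W\leq N/s-c<N/s .
\end{equation}

As $\dim Z\geq2$, there are at least two equivalence classes. By connectivity,
some hyperedge contains two inequivalent vertices. By transitivity, every vertex
$v$ then lies in a hyperedge $e=\{v,y,z\}$ with $y\not\sim z$. For a suitable
$f\in Z$ we have $\omega_e(f,\delta_v)=\pm(f(y)-f(z))\neq0$. Thus the supports
of the functionals $\omega_e(f,\cdot)$ cover $V$, and each has at most three
elements. The supports of a basis of $W$ chosen among them also cover $V$, so
$\dim W\geq N/3$. Now \eqref{eq:W} gives $s\leq2$.

If $s=1$ we are done. Suppose that $s=2$ and that some hyperedge contains an
equivalence class. By transitivity, every class $\{x,y\}$ lies in a hyperedge
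$e=\{x,y,z\}$, and here $z\not\sim x$. For $f\in Z$ with $f(z)\neq f(x)$, the
functional $\omega_e(f,\cdot)$ is a nonzero multiple of $g\mapsto g(x)-g(y)$.
These $N/2$ functionals are independent, contrary to \eqref{eq:W}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
Suppose that $c\geq3$. By Lemmas~\ref{lem:radical} and~\ref{lem:separate}, every
hyperedge has rank at least two and meets three classes of $\mathcal P$. By
Lemma~\ref{lem:radical} again, every $u_i$ is even, so $u_i\geq4$, and every
$V_i$ and every hyperedge has rank exactly two.

Assume that some vertex lies in only one of the sets $V_i$. Then the union of
the hyperedges through that vertex has rank two. By \eqref{eq:invariant}, the
same holds at every vertex. Hence $\varphi(e)$ and $\varphi(e')$ have the same
span whenever the hyperedges $e$ and $e'$ intersect. Connectivity gives
$\rk(V)=2$, whereas $\rk(V)=\dim Z=c\geq3$.

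So every vertex lies in at least two of the sets $V_i$, and
$\sum_iu_i\geq2p$. Since $(u_i-2)/2\geq u_i/4$, equation \eqref{eq:lovasz} yields
\[
 \nu\geq N-p+\frac14\sum_iu_i\geq N-\frac p2\geq\frac N2 .
\]
This is impossible, so $c\leq2$. Finally, $c\equiv N\pmod2$.
\end{proof}

For Theorem~\ref{thm:circ} we need to prescribe one of the two components, but
only in a special hypergraph. From now on, a \emph{word} has distinct letters.
For an alphabet $\Sigma$ of size $m$, the vertices of $K(\Sigma)$ are the words
of length $m-2$ over $\Sigma$. Its hyperedges are the triples of words that
agree outside one position. The \emph{layer} $L_j$ consists of the words that
begin with $j$; for $m\geq5$ it induces a copy of $K(\Sigma\setminus\{j\})$.

The next lemma is the root-deleted hypertree theorem of Guo, Duan and Xue
\cite{Guo2026}, for the $2$-tree whose triangles share a common edge. We include
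their induction in our notation.

\begin{lemma}\label{lem:root}
If $m\geq4$ and $r$ is a vertex of $K(\Sigma)$, then $K(\Sigma)-r$ has a
spanning loose hypertree.
\end{lemma}

\begin{proof}
For $m=4$ we may assume that $\Sigma=[4]$ and $r=12$, and we take
\[
 \{13,23,43\},\quad\{21,23,24\},\quad\{14,24,34\},\quad\{31,32,34\},\quad\{41,42,43\}.
\]
Let $m\geq5$ and $r=av$ with $a\in\Sigma$. List the other letters as
$j_1,\ldots,j_{m-1}$, with cyclic indices. Choose an ordering $v_i\neq v$ of
$\Sigma\setminus\{a,j_i,j_{i+1}\}$ for each $i$. By induction there are loose
hypertrees $T$ spanning $L_a-r$ and $T_i$ spanning $L_{j_i}-j_iv_i$. The letter
$j_i$ occurs in $v_{i+1}$ but not in $v_i$, so $v_i\neq v_{i+1}$. Hence the
hyperedge $\{av_i,\,j_iv_i,\,j_{i+1}v_i\}$ attaches the vertex $j_iv_i$ and the
hypertree $T_{i+1}$ to $T$. Adding these $m-1$ hyperedges gives the required
hypertree.
\end{proof}

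\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every indegree is two, because $D$ is finite and vertex-transitive. For a
hexagon $Q$, let $e_Q$ be the set of cycles of $\gamma$ that meet $Q^+$. Both
ends of any arc of $Q$ lie in members of $e_Q$, since $Q^-=\gamma(Q^+)$. So the
sets $e_Q$ form a connected hypergraph $H$ on the cycles of $\gamma$, and the
automorphisms of $D$ act transitively on its vertices.

An automorphism taking a tail of $Q$ to a tail of $Q'$ takes $Q$ to $Q'$. Thus
all hexagons are equivalent, and the stabilizer of $Q$ is transitive on $Q^+$.
It follows that the members of $e_Q$ meet $Q^+$ in equally many points. So
either $|e_Q|=1$ for all $Q$, or $|e_Q|=3$ for all $Q$.

In the first case $z(\gamma)=1$ by connectivity. In the second case,
Theorem~\ref{thm:hyper} and Lemma~\ref{lem:forest} give switches at distinct
hexagons that turn $\gamma$ into a permutation with at most two cycles. In
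either case, use Lemma~\ref{lem:switch} to switch at each remaining hexagon
without increasing the number of cycles. The result is a cycle cover with at
most two cycles.

If there are two, then some arc $u\to v$ leads from one to the other. Traverse
the first so as to end at $u$, and then the second starting at $v$. This is a
Hamiltonian path. By Lemma~\ref{lem:parity}, our cover has a single cycle if
$z(\gamma)$ is odd, and no cover has a single cycle if $z(\gamma)$ is even.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cayley}]
The alternating cycle $g\to ga\leftarrow gab^{-1}\to\cdots$ has the coset
$g\langle ab^{-1}\rangle$ as its set of tails, so it has length six. The arcs
$g\to ga$ form a cycle cover with $|G:\langle a\rangle|$ cycles.
\end{proof}

We turn to Theorem~\ref{thm:circ}. Let $D=P(n,n-2)$ with $n\geq4$. A word $w$ of
length $n-3$, with unused letters $x,y,z$, determines a hexagon $Q_w$ with tails
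$xw,yw,zw$ and heads $wx,wy,wz$. Thus $\gamma(xw)=wx$. The cycles of $\gamma$
are the \emph{necklaces} $[v]$, where $[v]$ is the set of rotations of a word
$v$ of length $n-2$. The three tails of $Q_w$ lie in the three members of
\[
 e_w=\{[wx],[wy],[wz]\},
\]
and we also refer to a switch at $Q_w$ as a switch at $e_w$. The number of
necklaces is
\begin{equation}\label{eq:necklaces}
 z(\gamma)=\binom n2(n-3)!,
\end{equation}
which is even for all $n\geq4$.

\begin{proposition}\label{prop:upper}
Every directed cycle of $P(n,n-2)$ omits at least $n-2$ vertices, and at least
$n-1$ vertices if $n$ is odd.
\end{proposition}

\begin{proof}
Let $L$ be a directed cycle. Its successor map sends the tails of each hexagon
that lie on $L$ injectively to heads of that hexagon. It therefore extends to an
admissible permutation $\pi$. By Lemma~\ref{lem:parity} and
\eqref{eq:necklaces}, $L$ is not Hamiltonian, so $\pi$ has another cycle $C$.
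Since $\pi$ shifts each word by one letter, $C$ consists of the windows of
length $n-2$ of a sequence with period $|C|$. The letters in a window are
distinct, and so $|C|\geq n-2$.

Suppose that $L$ omits exactly $n-2$ vertices. Then $z(\pi)=2$, and $C$ is a
necklace on which $\pi$ agrees with $\gamma$. The vertices of $C$ are tails of
$n-2$ different hexagons, and they are the only fixed points of
$\gamma^{-1}\pi$. Hence exactly $n-2$ hexagons are odd for $\pi$. By
Lemma~\ref{lem:parity} and \eqref{eq:necklaces}, $n$ is even.
\end{proof}

For the lower bound let $n\geq5$, and divide the necklaces into two families.
Let $X$ consist of those containing the letter $n$, and identify $[wn]\in X$
with the word $w$. The hyperedges inside $X$ then form $K([n-1])$.

The other necklaces are the vertices of a graph $Y$. Each lacks exactly one
letter of $[n-1]$, and its neighbours are obtained by putting that letter in
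place of one of its own. Thus a word $w\in X$ with unused letters $x,y\in[n-1]$
gives the edge $\{[wx],[wy]\}$ of $Y$, and $e_w$ consists of this edge and its
\emph{apex} $w$. Different edges of $Y$ have different apexes.

Both constructions follow the same plan. We choose a set $C$ of vertices to omit
and call a hexagon \emph{special} if it has a tail in $C$. We alter $\gamma$ on
the special hexagons so that $C$ is a cycle, and so that every other tail of a
special hexagon follows an arc of $D$. We then switch at distinct nonspecial
hexagons until all vertices outside $C$ lie in one cycle. Finally,
Lemma~\ref{lem:switch}(iii) lets us switch at each remaining nonspecial hexagon
while keeping these vertices in one cycle. That cycle now uses only arcs of $D$.
So it suffices to carry out the first two steps.

\begin{proposition}\label{prop:odd}
If $n\geq5$ is odd, then $P(n,n-2)$ has a directed cycle omitting exactly $n-1$
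vertices.
\end{proposition}

\begin{proof}
Put $m=n-1$ and read the letters of $[m]$ modulo $m$. Let $C$ be the set of $m$
windows of length $n-2$ in the cyclic word $12\cdots m$. The special hexagons
are the $Q_{w_i}$, where
\[
 w_i=(i+2,i+3,\ldots,i-1)\qquad(i\in[m]).
\]
At each of them apply to $\gamma$ the switch that sends $(i+1)w_i$ to $w_i\,i$.
This makes $C$ a cycle.

Let $y_i$ be the necklace obtained from $12\cdots m$ by deleting $i$. Then
$e_{w_i}=\{y_i,y_{i+1},w_i\}$. The first $m-1$ of these hyperedges form a loose
hypertree on all the $y_i$ and on $w_1,\ldots,w_{m-1}$, so their switches unite
these necklaces. The last switch falls under Lemma~\ref{lem:switch}(ii). Hence
the $2m$ necklaces $y_i,w_i$ are replaced by two cycles. One is $C$, and we call
the other the \emph{main cycle}.

We next absorb $X$ into the main cycle. The layer $L_j$ contains exactly one of
the words $w_i$, namely $w_{j-2}$, whose second letter is $j+1$. If $n=5$, each
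layer is a single hyperedge, and we switch at these four hyperedges.

If $n\geq7$, choose for each odd $j\in[m]$ an ordering $v_j$ of
$[m]\setminus\{j,j+1,j+2\}$, and put
\[
 r_j=j\,v_j,\qquad r_{j+1}=(j+1)\,v_j .
\]
Neither word is among the $w_i$, because $v_j$ avoids $j+1$ and $j+2$. For every
$j\in[m]$, Lemma~\ref{lem:root} gives a loose hypertree spanning $L_j-r_j$.
Exactly one of its vertices is already in the main cycle, so switching along it
absorbs $L_j-r_j$. For odd $j$ we have $v_j\neq v_{j+2}$, since only the second
word contains $j$. Thus $(j+2)v_j$ is in the main cycle, and a switch at
$\{r_j,r_{j+1},(j+2)v_j\}$ absorbs $r_j$ and $r_{j+1}$.

It remains to absorb $Y$. Pair the letters as
$\{1,2\},\{3,4\},\ldots,\{m-1,m\}$. Match each vertex of $Y$ with the neighbour
obtained by putting its missing letter in place of that letter's partner. This
is a perfect matching of $Y$, and it contains $\{y_i,y_{i+1}\}$ for every odd
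$i$. Each of its other edges has two untouched ends and an apex in the main
cycle. Switching at the corresponding nonspecial hexagons absorbs all remaining
necklaces.
\end{proof}

Now let $n\geq6$ be even. Put $h=n-2$, read the letters of $[h]$ modulo $h$, and
let $C$ be the necklace $[12\cdots h]$. Let $Y'$ be obtained from $Y$ by
deleting $C$ and its neighbours.

\begin{lemma}\label{lem:matching}
The graph $Y'$ has a matching that covers all but one vertex.
\end{lemma}

\begin{proof}
Identify the vertex $[(n-1)\sigma_1\cdots\sigma_{h-1}]$ of $Y$, whose missing
letter is $\sigma_h$, with the permutation $\sigma=\sigma_1\cdots\sigma_h$ of
$[h]$. Two permutations are adjacent when they differ by exchanging the last
entry with another entry. The remaining vertices of $Y$ are the cyclic orders of
$[h]$, and each is adjacent to its $h$ rotations. In particular, the neighbours
of $C$ are the permutations $\lambda_j=(j,j+1,\ldots,j-1)$.

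Let $B_j$ be the subgraph induced by the permutations with $\sigma_1=j$. Match
every cyclic order other than $C$ with its rotation in $B_1$. This covers
$B_1-\lambda_1$, and leaves the graphs $B_j-\lambda_j$ for $2\leq j\leq h$.

Each $B_j$ is connected, regular and bipartite, with parts given by sign.
Therefore every nonempty proper subset $A$ of one part has more than $|A|$
neighbours. By Hall's theorem, deleting any two vertices of opposite sign from
$B_j$ leaves a graph with a perfect matching.

Since $h$ is even, $\lambda_j$ and $\lambda_{j+1}$ have opposite signs. For
$j=2,4,\ldots,h-2$, choose $\sigma\in B_j$ with $\sigma_h=j+1$ and with sign
opposite to that of $\lambda_j$. This is possible because $h-2\geq2$ entries are
free. Exchanging the first and last entries gives a neighbour
$\sigma'\in B_{j+1}$, whose sign is opposite to that of $\lambda_{j+1}$. Take
the edge $\sigma\sigma'$ together with perfect matchings of
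$B_j-\{\lambda_j,\sigma\}$ and $B_{j+1}-\{\lambda_{j+1},\sigma'\}$. Finally,
take a perfect matching of $B_h-\{\lambda_h,y\}$, where $y\in B_h$ has sign
opposite to that of $\lambda_h$. Only $y$ is left uncovered.
\end{proof}

\begin{proposition}\label{prop:even}
If $n\geq6$ is even, then $P(n,n-2)$ has a directed cycle omitting exactly $n-2$
vertices.
\end{proposition}

\begin{proof}
The special hexagons are now the $Q_{w_i}$ with $w_i=(i+1,i+2,\ldots,i-1)$ and
$i\in[h]$. On each of them exchange two values of $\gamma$, so that
\[
 (n-1)\,w_i\longmapsto w_i\,n,\qquad n\,w_i\longmapsto w_i\,(n-1).
\]
Both of these are arcs of $D$, and $C$ remains a cycle. The exchange unites the
neighbour $[w_i(n-1)]$ of $C$ with the necklace $w_i\in X$. The $2h$ necklaces
involved are distinct, so different members of $X$ still lie in different cycles.

Let $M$ be the matching of Lemma~\ref{lem:matching} and let $y$ be the uncovered
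vertex of $Y'$. Choose a neighbour $y'$ of $y$ in $Y$, and let $r$ be the apex
of $yy'$. Since $y\in Y'$, the edge $yy'$ does not contain $C$. So $r$ is none
of the $w_i$, and it is not the apex of an edge of $M$.

By Lemma~\ref{lem:root}, we may switch along a loose hypertree spanning $X-r$.
This produces a main cycle containing $X-r$ and all neighbours of $C$. Each edge
of $M$ has two untouched ends and an apex in the main cycle, so switching at the
corresponding hyperedges absorbs $Y'-y$. Now $y'$ is in the main cycle, and a
switch at $\{r,y,y'\}$ absorbs $r$ and $y$. None of these hyperedges contains
$C$, so all the switches were at nonspecial hexagons.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circ}]
The digraph has $n!/2$ vertices, and Proposition~\ref{prop:upper} gives the
upper bound. For $n\geq5$ it is attained by Propositions~\ref{prop:odd}
and~\ref{prop:even}. For $n=4$, the windows of length two in the cyclic sequence
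$3,1,4,2,3,4,1,3,2,4$ form a directed cycle on ten vertices.
\end{proof}

We close by comparing Corollary~\ref{cor:cayley} with the other possible orders
of $ab^{-1}$. We use a result attributed to Milnor and proved in
\cite[Proposition~1.1]{Morris2013}: if a finite group $G$ is generated by $a,b$
with $a^2=b^3=1$, and $|G|$ is at least nine times the order of $ab^{-1}$, then
$\Cay(G,\{a,b\})$ has no Hamiltonian path.

\begin{proposition}\label{prop:sharp}
Let $k$ be a positive integer other than $4$. Every finite connected Cayley
digraph $\Cay(G,\{a,b\})$ in which $ab^{-1}$ has order $k$ has a directed
Hamiltonian path if and only if $k\leq3$.
\end{proposition}

\begin{proof}
For $k=1$ the digraph is a directed cycle. For $k=2$ it is the line digraph of a
connected Eulerian multidigraph, and so is Hamiltonian. The case $k=3$ is
Corollary~\ref{cor:cayley}.

For $k=5$, apply Milnor's result to $A_5$ with $a=(1\ 2)(3\ 4)$ and
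$b=(1\ 3\ 5)$. For $k\geq6$, the triangle group
$\langle a,b\mid a^2=b^3=(ab^{-1})^k=1\rangle$ is infinite and residually
finite, and $ab^{-1}$ has order $k$ in it. It therefore has a finite quotient
with at least $9k$ elements in which $ab^{-1}$ still has order $k$. Milnor's
result applies to this quotient.
\end{proof}

The case $k=4$ is not settled here.

\end{document}
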